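\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbV}{\mathbb V}
\newcommand{\mbT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\pd}{\partial}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Disc}{Disc}

\newtheorem{theorem}{Theorem}[section]
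\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[First integrals of the sine-Euler equations]{Harper equilibria and the first integrals of Zeitlin's sine-Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polynomial and all rational first integrals of Zeitlin's $\mathfrak{su}(N)$ model of an ideal fluid on the square torus, for every odd $N\ge 5$. They are generated by the energy and the $N-1$ Casimir functions. It follows that the model has no additional analytic first integral, and that almost every trajectory is Zariski dense in its level set of the energy and the Casimirs. The proof uses a curve of equilibria, formed by Harper matrices, that lies inside a single coadjoint orbit. We show that every frequency of small oscillations has a complex turning point on this curve, and that these turning points prevent the adiabatic invariants from extending to first integrals.
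\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Our argument rests on a special feature of the noncommutative torus at a root of unity. A Harper matrix, that is, a linear combination of the four lowest Fourier modes, depends on four parameters, whereas by Chambers' relation \cite{Cha65} its spectrum depends on only three. Harper matrices are stationary for the Euler equations on this torus. Certain coadjoint orbits therefore contain a whole curve of equilibria, and we use the slow drift along this curve to control all first integrals at once.

The equations in question were introduced by Zeitlin \cite{Zei91}. He replaced the Poisson bracket in the vorticity equation on the two-dimensional torus by the sine bracket of \cite{FFZ89} and obtained, for each odd $N$, a Lie--Poisson system on $\mathfrak{su}(N)$. This system conserves the energy and $N-1$ Casimir functions, and its solutions approximate smooth solutions of the Euler equations as $N\to\infty$ \cite{Gal02}. It has been studied numerically since \cite{DW92,McL93}, and it is the original example of what is now called matrix hydrodynamics \cite{MV26}. It also serves as a testing ground for statistical theories of two-dimensional flows \cite{DW92,AM03}, whose ensembles are built from the known conserved quantities.

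This raises the question of whether there are any other conserved quantities. The system has a Lax form and many first integrals. However, as Khesin, Misio\l ek and Shnirelman stress in their discussion of the nonintegrability problem for the two-dimensional Euler equations \cite[Section~10.1]{KMS23}, such features say little about integrability. To our knowledge the question has remained open for every $N\ge 5$. The usual obstructions of Ziglin \cite{Zig82} and of Morales-Ruiz and Ramis \cite{MR01} start from an explicit nonstationary solution, and we know of no suitable one for general $N$.

We prove that the answer is negative for every odd $N\ge 5$: \emph{each polynomial (rational) first integral is a polynomial (rational) function of the energy and the Casimirs, and each first integral that is analytic near the state of rest is functionally dependent on them.} Liouville integrability would require $N(N-1)/2$ independent integrals on a general coadjoint orbit. In these classes of functions there is exactly one.

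In Section~\ref{section:harper} we linearize the equations at the Harper matrices. In Section~\ref{section:turning} we show that each frequency has a turning point, where its square has a simple zero, and that this point moves along the curve of equilibria as the orbit varies. The main computation is that of a Gram determinant in the noncommutative torus. Section~\ref{section:resonances} excludes identical resonances between three frequencies. In Section~\ref{section:main} we prove that the leading term of a first integral along the curve is a polynomial in the adiabatic invariants, and that it can be regular at all the turning points only if it is a power of the Hamiltonian. This gives Theorem~\ref{theorem:main}. The general scheme, in which an obstruction to the leading term is found by averaging, goes back to Poincar\'e (see \cite{Koz96}).

As an application we obtain an algebraic form of the ergodic hypothesis: almost every trajectory is Zariski dense in its level set. Our results do not assert ergodicity in the sense of measure theory. They also do not cover merely smooth first integrals, or Zeitlin's model on the sphere.

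\section{The sine-Euler equations and their Harper equilibria}\label{section:harper}

Fix $N=2M+1\ge 5$ and put $\zeta:=e^{2\pi i/N}$ and $s_m:=\zeta^m-\zeta^{-m}$. Let $v_r$, $r\in\mbZ_N$, be the standard basis of $\mbC^N$, and let $e_1,e_2$ be that of $\mbZ^2$. For $k\in\mbZ_N^2$ define $T_kv_r:=\zeta^{k_1(2r+k_2)}v_{r+k_2}$. Then $T_k^*=T_{-k}$ and
\begin{gather}\label{eq:product}
T_kT_l=\zeta^{k\times l}T_{k+l},\qquad k\times l:=k_1l_2-k_2l_1.
\end{gather}
The matrices $T_k$, $k\ne0$, form a basis of $\fg:=\mathfrak{sl}_N(\mbC)$. We write $f=\sum f_kT_k$ and use the bilinear form $\langle f,f'\rangle:=\frac1N\tr(ff')=\sum f_kf'_{-k}$. Let $|k|$ be the Euclidean length of the representative of $k$ in $[-M,M]^2$, and let $\Delta T_k:=-|k|^2T_k$. Up to the choice of the time unit, the \emph{sine-Euler equations} for $W=\sum\omega_kT_k\in\fg$ are
\begin{gather}\label{eq:euler}
\dot W=i[W,\Delta^{-1}W],\qquad\text{that is,}\qquad \dot\omega_k=2\sum_{l\ne0,k}\frac{\sin\left(2\pi (k\times l)/N\right)}{|l|^2}\,\omega_{k-l}\,\omega_l.
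\end{gather}
Real flows correspond to Hermitian matrices $W$. The energy $H:=-\frac12\langle W,\Delta^{-1}W\rangle$ and the Casimirs $I_j:=\tr W^j$, $2\le j\le N$, are first integrals.

Let $\nu:=1+\Delta^{-1}$, with eigenvalues $\nu_k=1-|k|^{-2}\ge0$. The equations read $\dot W=i[W,\nu W]$, and we may replace the Hamiltonian $H$ by
$$
Q:=\tfrac12\langle W,\nu W\rangle=\tfrac{1}{2N}I_2-H.
$$
The \emph{translations} $T_k\mapsto\zeta^{l\times k}T_k$, $l\in\mbZ_N^2$, are inner automorphisms of the algebra \eqref{eq:product}. The rotations and the reflections of the square lattice act on the indices $k$ by automorphisms and by antiautomorphisms, respectively. All these maps commute with $\nu$.

The kernel $\cH$ of $\nu$ consists of the \emph{Harper matrices}
$$
\psi=x_+T_{e_1}+x_-T_{-e_1}+y_+T_{e_2}+y_-T_{-e_2}.
$$
They are critical points of $Q$, hence equilibria. Put
$$
a:=x_+x_-,\qquad b:=y_+y_-,\qquad c:=x_+^N+x_-^N+y_+^N+y_-^N.
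$$
The \emph{wave vector} of a monomial $x_+^ix_-^{i'}y_+^jy_-^{j'}$ is $(i-i',j-j')\in\mbZ^2$. A monomial is translation invariant if and only if its wave vector lies in $N\mbZ^2$. The characteristic polynomial of $\psi$ is translation invariant and homogeneous of degree $N$, and $\det(t-xT_{\pm e_j})=t^N-x^N$. This gives Chambers' relation
\begin{gather}\label{eq:chambers}
\det(t-\psi)=C(t;a,b)-c,
\end{gather}
where $C$ is monic and odd in $t$. So the spectrum is constant on the fibers of the map $(a,b,c)\colon\cH\to\mbC^3$.

Up to the factor $i$, the linearization of \eqref{eq:euler} at $\psi$ is $L:=A\nu$, where $A:=\ad\psi$ is given by
\begin{gather}\label{eq:ad}
(Af)_k=s_{k_2}\left(x_+f_{k-e_1}-x_-f_{k+e_1}\right)-s_{k_1}\left(y_+f_{k-e_2}-y_-f_{k+e_2}\right).
\end{gather}
Suppose that $\psi$ has simple spectrum. The tangent space $\cT:=A\fg$ to its orbit has codimension $N-1$ in $\fg$ and carries the symplectic form $\Omega(f,f'):=\langle A^{-1}f,f'\rangle$, where $A$ is inverted on $\cT$. The operator $L$ maps $\fg$ to $\cT$ and is infinitesimally symplectic on $\cT$. It kills $\cT\cap\cH$, which is nonzero by \eqref{eq:chambers}. Therefore, identically on $\cH$,
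\begin{gather*}
\det(\lambda-L)=\lambda^{N+1}P(\lambda^2;\psi),
\end{gather*}
where $P(z;\psi)$ is monic of degree $n:=MN-1$ in $z$. It is homogeneous if $z$ is given degree $2$, and it is invariant under the symmetries listed above. We call the $2n$ roots $\lambda$ of $P(\lambda^2;\psi)$ the \emph{frequencies}, and we abbreviate $P(0;\psi)$ to $P(0)$.

Let $\cH^\perp\subset\fg$ be the span of the $T_k$ with $|k|>1$, let $K$ be the compression of $A$ to $\cH^\perp$, and put $w_k:=1/\nu_k$ for $|k|>1$. Then $K$ is skew for $\langle\cdot,\cdot\rangle$, and
\begin{gather}\label{eq:compression}
\lambda^{N-3}P(\lambda^2;\psi)=\det(\lambda-K\nu)=\mathrm{const}\cdot\det(\lambda w-K).
\end{gather}
In particular, the frequencies are real when $\psi$ is Hermitian.

We need one more polynomial on $\cH$. Let $\Xi(\psi)$ be the coefficient of $t\lambda^{N-1}$ in $\det(\lambda-A(\nu+t))$. If $\psi$ has simple spectrum and $0\ne D\in\cT\cap\cH$, then
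\begin{gather}\label{eq:Xi}
\Xi=\pm\langle D,D\rangle\det\left(Q''|_{\cT/\mbC D}\right).
\end{gather}
Here $Q''=\langle\cdot,\nu\,\cdot\rangle$, and the determinant is computed using a symplectic basis of $\cT$ that contains $D$.

Finally, consider the shear flows $y_+=y_-=0$. By \eqref{eq:ad}, $L$ preserves each \emph{row} $k_2=m$. It acts on the rows $\pm m$ as $\pm s_mJ_m$, where
$$
(J_mf)_r=x_+\nu_{(r-1,m)}f_{r-1}-x_-\nu_{(r+1,m)}f_{r+1},\qquad r\in\mbZ_N.
$$
Expanding the determinant, we get for $1\le m\le M$
\begin{gather}\label{eq:rows}
\det(\Lambda-J_m)=\delta_m(\Lambda;a)-\pi_m\left(x_+^N-x_-^N\right),\qquad\pi_m:=\prod_r\nu_{(r,m)}.
\end{gather}
Here $\delta_m$ is the sum over all matchings of the $N$-cycle, with the weight $a\nu_{(r,m)}\nu_{(r+1,m)}$ for an edge and $\Lambda$ for an unmatched vertex. It is odd in $\Lambda$, and for $a\ne0$ it has a simple zero at $\Lambda=0$. We have $\pi_m>0$ for $m\ge2$. For $m=1$ we have $\pi_1=0$, and the other $N-1$ eigenvalues are those of a Jacobi matrix, so they are simple for $a\ne 0$. Thus
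$$
P|_{y_\pm=0}=P^{(1)}P^{(2)}\cdots P^{(M)},
$$
where $P^{(m)}$ comes from the rows $\pm m$. Its degree in $z$ is $N$ for $m\ge2$ and $N-1$ for $m=1$.

\section{Turning points of the frequencies}\label{section:turning}

We first locate some zeros of $P(0)$ near a shear flow. Consider the slice
$$
x_\pm=e^{\pm i\varphi},\qquad y_\pm=y.
$$
On it $P(0)$ and $\Xi$ are even in $\varphi$, by the symmetry $k\mapsto-k$, and they are real for real $\varphi,y$.

\begin{lemma}\label{lemma:slice}
Near $(\varphi,y)=(0,0)$ the function $P(0)$ is the product of a unit and $\prod_{j=2}^M(\varphi^2-\rho_j(y))$, where $\rho_j$ is a power series of order $2j$. For small $y>0$, at a point with $\varphi^2=\rho_j(y)$ the root $z=0$ of $P$ is simple, and $\Xi$ has at most a simple zero as a function of $\varphi$.
\end{lemma}
\begin{proof}
Let $y\to0^+$ and let $\varphi$ be real with $|\varphi|\le y^{3/2}$. We write $\asymp$ for two-sided bounds with constants depending only on $N$. The matrix $\psi$ is a real symmetric cyclic Jacobi matrix, with diagonal entries $2\cos(4\pi r/N+\varphi)$ and off-diagonal entries $y$. For $1\le j\le M$ define $r_j\in\mbZ_N$ by $2r_j=j$. At $\varphi=y=0$ the site $0$ gives a simple eigenvalue, and the sites $\pm r_j$, which are at distance $j$ on the cycle, give a double eigenvalue $t_j$.

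Let $\Pi_j$ be the spectral projector of $\psi$ for the two eigenvalues near $t_j$. By the Neumann series for the resolvent, its entries are $(\Pi_j)_{rr'}=O(y^{\mathrm{dist}(r,r')})$. In the symmetrically orthonormalized basis $\Pi_jv_{\pm r_j}$, the traceless part of $\psi$ is
$$
\begin{pmatrix}\alpha_j&\beta_j\\ \beta_j&-\alpha_j\end{pmatrix},\qquad\alpha_j=-2\varphi\left(\sin(2\pi j/N)+o(1)\right),\qquad\beta_j=y^j(\kappa_j+o(1)),\quad\kappa_j\ne0.
$$
Indeed, $\alpha_j$ is odd in $\varphi$. The leading term of $\beta_j$ comes from the unique shortest path between $-r_j$ and $r_j$, and $\kappa_j$ is the product of the numbers $(t_j-2\cos(4\pi r/N))^{-1}$ over its interior sites. So the spectrum is simple, and its discriminant satisfies
$$
\Disc\psi\asymp y^2\prod_{j=2}^M\left(\varphi^2+y^{2j}\right).
$$

The vector $D:=iy(T_{e_2}-T_{-e_2})$ is killed by $da,db,dc$, so $D\in\cT\cap\cH$. Let us estimate $Z:=iA^{-1}D\in\cT$. In an eigenbasis of $\psi$, its entries outside the $2\times2$ blocks are $O(y)$. For the $j$-th block, define a diagonal matrix by $Xv_{r_j-p}:=(j/2-p)v_{r_j-p}$, $0\le p<N$. Then $D-i[X,\psi]$ is antisymmetric, has size $O(y)$, and is supported on the bond $(r_j,r_j+1)$. Both ends of this bond are at distance at least $j$ from $-r_j$. Hence $\Pi_j(D-i[X,\psi])\Pi_j=O(y^{j+1})$, while the gap in this block is at least of order $y^j$. It follows that
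$$
Z=\Pi_\cT X_0+o(1),
$$
where $\Pi_\cT$ is the orthogonal projection to $\cT$ and $X_0$ is the diagonal matrix with entries $\pm j/2$ at the sites $\pm r_j$ and $0$ at the site $0$.

Along any sequence of parameters, we can pass to a subsequence for which the centralizer of $\psi$ in $\mathfrak{gl}_N$ converges. Its limit $\fc$ is spanned by the identity matrices of the blocks, including the site $0$, and by one traceless matrix $c_j$ in each $2\times2$ block. Since $\varphi=o(y)$, the matrix $c_1$ is off-diagonal. Thus $Z$ has a nonzero limit $Z_\infty$, and $\|Z\|\asymp1$.

We claim that an element of $\cH$ orthogonal to $D$, $\fc$ and $Z_\infty$ is zero. Orthogonality to $D$ and $c_1$ makes it diagonal. Orthogonality to the block of the site $0$ makes it a multiple of $\mathrm{diag}(\sin(4\pi r/N))$. As it is orthogonal to $\fc$, its product with $Z_\infty$ equals its product with $X_0$. The claim now follows from $\sum_{j=1}^M j\sin(2\pi j/N)>0$. If $|\varphi|\ge y^M$, then $c_M$ has a nonzero diagonal part, and the claim holds without $Z_\infty$.

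Consequently $Q$ is uniformly positive definite on the Hermitian matrices in $E^\circ:=\cT\cap\{D,Z\}^\perp$. If $|\varphi|\ge y^M$, the same holds on $\cT\cap D^\perp$. The space $E^\circ$ represents $D^\Omega/\mbC D$, where $D^\Omega$ is the symplectic orthogonal of $D$, and on this quotient $L$ has determinant $P(0)$. In orthonormal bases,
$$
(\Disc\psi)^{-1}=|\det\Omega|=\frac{\|Z\|^2}{\|D\|^2}\,\left|\det\Omega|_{E^\circ}\right|.
$$
Together with \eqref{eq:Xi} this gives
\begin{align}
|P(0)|&\asymp\prod_{j=2}^M\left(\varphi^2+y^{2j}\right),&&|\varphi|\le y^{3/2},\label{eq:P estimate}\\
|\Xi|&\asymp y^2\prod_{j=2}^M\left(\varphi^2+y^{2j}\right),&&y^M\le|\varphi|\le y^{3/2}.\label{eq:Xi estimate}
\end{align}

By the Weierstrass and Puiseux theorems, each of the two functions is a unit times $y^e\prod(\varphi^2-\rho(y))$. For general $\sigma$, its order along $\varphi=y^\sigma$ is $e+\sum\min(2\sigma,\ord\rho)$. Comparison with \eqref{eq:P estimate} shows that for $P(0)$ we have $e=0$ and the orders of the roots are $4,6,\ldots,2M$. As these are distinct, the roots are power series with real coefficients. They are negative for small $y>0$, again by \eqref{eq:P estimate}. By \eqref{eq:Xi estimate}, the roots of $\Xi$ of order greater than $3$ consist of one root of each order $2j$, $2\le j<M$, and one root of order at least $2M$. So they are simple, which proves the statement about $\Xi$.

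It remains to prove that $z=0$ is a simple root. On the slice, the reflection $k_2\mapsto-k_2$ anticommutes with $K\nu$. So $P$ is the characteristic polynomial of $(K\nu)^2$ on the $n$-dimensional space of vectors that are odd in $k_2$. For imaginary $\varphi$ and real $y$ this operator has a real matrix, by \eqref{eq:ad}, and it is symmetric for the real form $\sum\nu_kf_kf_{-k}$. At $\varphi=y=0$ its generalized kernel is spanned by the vectors equal to $\pm w_k$ on the rows $\pm m$, $2\le m\le M$, and the form is negative definite there. Hence, for nearby imaginary $\varphi$ and real $y$, the operator is diagonalizable on the spectral subspace of its small eigenvalues. At $\varphi^2=\rho_j(y)$ its determinant has a simple zero, so its kernel is a line and the eigenvalue $0$ is simple.
\end{proof}

Through a point with $\varphi^2=\rho_j(y)$ and small $y>0$ passes a unique irreducible component of the hypersurface $P(0)=0$ in $\cH$, and it has multiplicity one. The next lemma says that this component is not a union of isospectral curves.

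\begin{lemma}\label{lemma:gram}
Such a component $\Sigma$ is mapped dominantly to $\mbC^3$ by $(a,b,c)$.
\end{lemma}
\begin{proof}
We begin by constructing $N-3$ vectors in the kernel of $K$. Put $\psi_j:=\psi^j$ for $j<N$. One more element is obtained by differentiating with respect to the deformation parameter, a standard device for quantum algebras at roots of unity (see \cite{DCK90}). Consider the algebra with basis $T_k$, $k\in\mbZ^2$, and product $T_kT_l=q^{k\times l}T_{k+l}$. In a polynomial in $\psi,a,b$, each monomial in $x_\pm,y_\pm$ multiplies the element $T_k$ indexed by its wave vector. So \eqref{eq:chambers} and the Cayley--Hamilton theorem give, at $q=\zeta$,
$$
C(\psi;a,b)=x_+^NT_{Ne_1}+x_-^NT_{-Ne_1}+y_+^NT_{Ne_2}+y_-^NT_{-Ne_2}.
$$
Keeping the coefficients of $C$ fixed, let $\psi_N$ be $\pd_qC(\psi;a,b)|_{q=\zeta}$, with the indices then reduced modulo $N$. Differentiating the identity $[\psi,C(\psi;a,b)]=0$, we obtain $[\psi,\psi_N]\in\cH$.

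Let $[j]:=(q^j-q^{-j})/(q-q^{-1})$. In $\psi^j$, the coefficient of $x_+^iy_\pm^{j-i}$ is the $q$-binomial coefficient, and that of $x_+^{j-1}x_-$ is $j$. The coefficient of $x_+^{j-2}y_+y_-$ is
\begin{gather}\label{eq:words}
\sum_{r=0}^{j-2}(j-1-r)\left(q^{2r}+q^{-2r}\right)=[j-1]^2+j-1,
\end{gather}
where $r$ counts the letters between $y_+$ and $y_-$. From now on $q=\zeta$. In $\psi_N$ the monomials $x_\pm^N,y_\pm^N$ do not occur, and $x_+^iy_+^{N-i}$, $0<i<N$, has the coefficient $(-1)^{i-1}\kappa/[i]$, where $\kappa:=\pd_q[N]\ne0$.

Let $J:=\{2\}\cup\{j:4\le j\le N-2\}\cup\{N\}$, so that $|J|=N-3$. For even $j\in J$ the element $\psi_j$ has no component in $\cH$, and we let $\hpsi_j$ be its traceless part. For odd $j$ the element $\psi_j$ is traceless, and by symmetry its component in $\cH$ has the form
$$
p_j(a,b)(x_+T_{e_1}+x_-T_{-e_1})+p_j(b,a)(y_+T_{e_2}+y_-T_{-e_2}).
$$
By \eqref{eq:words}, $p_3(a,b)-p_3(b,a)=-[3](a-b)$, and $[3]\ne0$. Hence for odd $j\in J$ we can subtract from $\psi_j$ a combination of $\psi$ and $\psi^3$, with coefficients in $\mbC[a,b,(a-b)^{-1}]$, to get $\hpsi_j\in\cH^\perp$. All the vectors $\hpsi_j$, $j\in J$, lie in the kernel of $K$. Let
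$$
G_{ij}:=\langle w\hpsi_i,\hpsi_j\rangle,\qquad i,j\in J.
$$
These functions are translation invariant. So they are Laurent polynomials in $U:=x_+^N$ and $V:=y_+^N$ over $\mbC(a,b)$. We grade them by $\deg U=\deg V=1$ and claim that
\begin{gather}\label{eq:claim}
\text{$\det G$ has degree $N-3$, and its top part is nonzero at $(U,V)=(1,-1)$.}
\end{gather}

Set $w_k:=0$ for $|k|\le1$ and $B_{ij}:=\langle w\psi_i,\psi_j\rangle$. A monomial of $B_{ij}$ has a wave vector $(Nr,Nr')$ with $N(|r|+|r'|)\le i+j$ and $r+r'\equiv i+j\pmod 2$. Therefore $B_{ij}$ does not depend on $U,V$ if $i+j$ is even and less than $2N$. The top part of $B_{NN}$ is $\gamma\, UV$, where
$$
\gamma=\kappa^2\sum_{i=1}^{N-1}\frac{w_{(i,-i)}}{[i]^2}\ne0.
$$
If $i+j$ is odd, then $B_{ij}$ has degree at most $1$. Its part of degree $1$ is $Up(a,b)+Vp(b,a)$, where $p$ is homogeneous of degree $(i+j-N)/2$. At $(1,-1)$ this part vanishes for $i+j\le N$, and it equals $\gamma_i(a-b)$ with a constant $\gamma_i$ for $i+j=N+2$. Every even $i\in J$ satisfies $i+3\le N$, so the corrections by $\psi^3$ do not affect these degree bounds and values, and they hold for $G_{ij}$ as well.

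Let $4\le i\le N-2$ and $j=N+2-i$. The constant $\gamma_i$ is the coefficient of $x_+^Na$ in $B_{ij}$ minus that of $x_+^Nb$. Distributing the letters between the two factors and using \eqref{eq:words}, we find
\begin{align*}
\gamma_i&=w_{(i,0)}\left(1-[j-1]^2\right)+w_{(i-2,0)}\left(1-[i-1]^2\right)-2w_{(i-1,1)}[i][j]\\
&=-[i][i-2]\left(w_{(i,0)}+w_{(i-2,0)}-2w_{(i-1,1)}\right).
\end{align*}
Here we used $[j]=-[i-2]$ and $[j-1]^2=[i-1]^2=[i][i-2]+1$. Let $l:=\min(i-1,N-i+1)\ge3$. Since $w_k=1+1/(|k|^2-1)$, the last bracket exceeds $(l+1)^{-2}+(l-1)^{-2}-2l^{-2}>0$. Thus $\gamma_i\ne0$.

The set $J$ has as many even elements as odd ones. So each term in the expansion of $\det G$ has degree at most $N-3$. This degree can be reached only if all its entries $G_{ij}$ have $i+j$ odd, or if the only exceptions are $G_{NN}$ and one entry with two even indices. To contribute at $(1,-1)$, every entry with $i+j$ odd must have $i+j\ge N+2$. Since $J$ is invariant under $i\mapsto N+2-i$, in the first case all entries lie on the antidiagonal $i+j=N+2$. In the second case the index $2$ cannot be paired with $N$, so the exceptional even entry is $G_{22}$, and the remaining entries again lie on the antidiagonal. The value at $(1,-1)$ of the part of degree $N-3$ is therefore
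$$
\pm\left(\gamma G_{22}+\gamma_2^2(a-b)^2\right)\prod_{i=4}^{N-2}\gamma_i(a-b).
$$
The first factor is nonzero, because $G_{22}>0$ for $a=b>0$. This proves \eqref{eq:claim}.

In particular, the vectors $\hpsi_j$ are linearly independent. Complete them to a basis of $\cH^\perp$ over $\mbC(\cH)$ and extract the coefficient of $\lambda^{N-3}$ in \eqref{eq:compression}. The determinant of a skew matrix is a square, so $P(0)$ is the product of $\det G$ and the square of a rational function.

The hypersurface $\Sigma$ is not a component of a hypersurface $R(a,b)=0$. Such a component would be invariant under the shifts of $\varphi$, whereas the zero in Lemma~\ref{lemma:slice} is isolated in $\varphi$. Thus $a$ and $b$ are algebraically independent on $\Sigma$. In particular $\det G$ has no pole along $\Sigma$, and since $P(0)$ has order one there, $\det G$ vanishes on $\Sigma$.

Suppose that $\Sigma$ does not dominate $\mbC^3$. Then for general $a,b$ and a suitable $c$, the function $\det G$ vanishes at infinitely many points of the curve
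$$
U+a^NU^{-1}+V+b^NV^{-1}=c.
$$
This curve is irreducible. Indeed, its Newton polygon allows only a factorization of the form $(U+\beta V^{-1})(1+\alpha VU^{-1})$, which forces $a^N=b^N$. So its equation divides $\det G$, and the top part of $\det G$ is divisible by $U+V$. This contradicts \eqref{eq:claim}.
\end{proof}

The zeros found in Lemma~\ref{lemma:slice} come from the rows $m\ge2$. We now show that the frequencies of the first row are analytic continuations of the others.

\begin{lemma}\label{lemma:flat}
The restriction to $y_\pm=0$ of any irreducible factor of $P$ has a common factor with some $P^{(m)}$, $m\ge2$.
\end{lemma}
\begin{proof}
Suppose not, and consider the product of the monic irreducible factors that violate the statement. It is translation invariant and homogeneous, and its restriction divides $P^{(1)}$. So its coefficients have even degree at most $2N-2$ in $x_\pm,y_\pm$, and hence they are polynomials in $a,b$. Let $R(z;a,b)$ be a monic irreducible factor of this product in $\mbC[z,a,b]$, and let $d\le N-1$ be its degree.

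Let $a=1$, $b=y^2\ne0$ and $R(\lambda^2;1,y^2)=0$ with $\lambda\ne0$. Then $K-\lambda w$ is singular for all $x_\pm=t_1^{\pm1}$, $y_\pm=yt_2^{\pm1}$, so it has a null vector whose entries are Laurent polynomials in $t_1,t_2$. As usual for flat bands of periodic operators (see \cite{Kuc16}), this produces a finitely supported solution. Namely, let $f_k$, $k\in\mbZ^2$, be the coefficient of $t_1^{k_1}t_2^{k_2}$ in the entry with index $k\bmod N$. After multiplying the null vector by a monomial, we may assume that $f\ne0$. The function $f$ vanishes on $S:=\{0,\pm e_1,\pm e_2\}+N\mbZ^2$ and satisfies
\begin{gather}\label{eq:flat}
\lambda w_kf_k=s_{k_2}(f_{k-e_1}-f_{k+e_1})-ys_{k_1}(f_{k-e_2}-f_{k+e_2}),\qquad k\notin S.
\end{gather}

Let $k_1=p$ be the rightmost column meeting the support. All congruences below are modulo $N$. If $p\not\equiv-1$, the equations in column $p+1$ show that $f_{(p,k_2)}=0$ for $k_2\not\equiv0$. The equations in column $p$ then kill the remaining values. So we may assume that $p=N-1$. The only possibly nonzero values in this column are then $u_l^\pm:=f_{(N-1,lN\pm1)}$.

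These values determine the columns $N-2,\ldots,0$ recursively. The equations with $k_2\not\equiv0$ give the values in the next column to the left. The values with $k_2\equiv0$ are zero on $S$ and are otherwise given by their own equations. The recursion must produce zero at the points $(0,lN\pm1)\in S$.

Run the recursion with $u_0^+=1$ and all other $u_l^\pm$ equal to zero. The result is supported in the cone $|k_2-1|\le N-1-k_1$. Of the points $(0,lN\pm1)$, this cone contains only $(0,1)$, $(0,-1)$ and $(0,N-1)$. Denote the values there by $\alpha$, $\beta$ and $\eps$, respectively. To compute $\eps$, put $f'_i:=f_{(N-i,i)}$ and $f''_i:=f_{(N-1-i,i)}$, so that $f'_1=1$, $f''_0=0$ and $\eps=f''_{N-1}$. The equations at $(N-i,i+1)$ and $(N-i,i)$ read
$$
s_{i+1}f'_{i+1}=-ys_if'_i,\qquad\lambda w_{(-i,i)}f'_i=s_i\left(f''_i+yf''_{i-1}\right).
$$
Therefore $f'_i=(-y)^{i-1}s_1/s_i$ and
$$
\eps=\eps_0\lambda y^{N-2},\qquad\eps_0:=-s_1\sum_{i=1}^{N-1}\frac{w_{(-i,i)}}{s_i^2}.
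$$
Since all $s_i^2$ are negative, $\eps_0\ne0$.

The map $f_k\mapsto(-1)^{k_1+k_2}f_{(k_1,-k_2)}$ preserves \eqref{eq:flat}, and it gives the contribution of $u^-_0$. The vanishing conditions in column $0$ are thus
$$
\alpha u_l^++\beta u_l^--\eps u^-_{l+1}=0,\qquad\alpha u_l^-+\beta u_l^++\eps u^+_{l-1}=0,\qquad l\in\mbZ.
$$
They have a nonzero finitely supported solution, so $\alpha^2-(\beta-\eps t^{-1})(\beta+\eps t)$ vanishes identically in $t$. Hence $\beta=0$ and
\begin{gather}\label{eq:cusp}
\alpha(\lambda,y)=\pm i\eps_0\lambda y^{N-2}.
\end{gather}

The function $\alpha$ is a polynomial in $\lambda^{\pm1}$ and $y$. It is even in $y$, as one sees by multiplying $f_k$ by $(-1)^{k_2}$. The zeros of $\alpha(\lambda,0)$ are the nonzero eigenvalues of the first row, and they are simple. The roots of $R(\lambda^2;1,0)$ are among them, because by \eqref{eq:rows} the other rows have no eigenvalue independent of $t_1$. Near such a zero, the implicit function theorem shows that the solutions of \eqref{eq:cusp} are $\lambda(y)$ and $\lambda(-y)$, where $\lambda(y)$ is holomorphic and $\lambda(y)-\lambda(-y)$ has order exactly $N-2$. So the monodromy around $b=0$ exchanges the $d$ roots of $R$ in pairs, and the discriminant of $R$ is divisible by $b^{(N-2)d/2}$.

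By symmetry $R(z;b,a)$ also divides $P$, so the discriminant is divisible by $a^{(N-2)d/2}$ too. It is a nonzero binary form of degree $d(d-1)$, and $d\le N-1$. Hence $d=N-1$ and the discriminant is a monomial. The irreducible covering $R(z;1,b)=0$ is then unramified over $b\in\mbC^*$, so its monodromy around $0$ is a $d$-cycle. As this monodromy is an involution, $d=2$ and $N=3$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:turning}
For each irreducible factor $P_1$ of $P$ there is an irreducible hypersurface $\Sigma\subset\cH$, dominating $\mbC^3$, such that $P_1(0)$ vanishes on $\Sigma$, the order of $P(0)$ along $\Sigma$ is one, the order of $\Xi$ along $\Sigma$ is at most one, and $z=0$ is a simple root of $P$ at a general point of $\Sigma$. In particular, $P$ has no repeated factors.
\end{proposition}
\begin{proof}
Restrict the product of all translates of $P_1(\lambda^2;\psi)$ to $y_\pm=0$, $a=1$. The result is a polynomial in $\lambda$ and $U^{\pm1}$. By Lemma~\ref{lemma:flat}, for some $m\ge2$ it vanishes at infinitely many points of the curve
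$$
\delta_m(\lambda/s_m;1)=\pi_m\left(U-U^{-1}\right).
$$
This curve is irreducible, because $\delta_m^2+4\pi_m^2$ is a product of two coprime polynomials of odd degree and so is not a square. It contains the point $\lambda=0$, $U=1$. Hence some translate of $P_1(0)$ vanishes at the origin of the slice, and its germ is divisible by one of the factors $\varphi^2-\rho_j(y)$. Lemmas~\ref{lemma:slice} and~\ref{lemma:gram} give the required hypersurface for this translate. Translations preserve $P,\Xi,a,b,c$, so the statement follows for $P_1$.
\end{proof}

\section{Absence of three-wave resonances}\label{section:resonances}

\begin{proposition}\label{prop:resonance}
At a general point of $\cH$, no three frequencies, distinct or not, add up to zero.
\end{proposition}
\begin{proof}
Consider the shear flows with $x_+=t$ and $x_-=-1/t$, and fix $m\ge2$. By \eqref{eq:rows}, as $\tau=t^{\pm1}$ tends to infinity, the eigenvalues of $J_m$ are $\phi_m(\kappa\tau)$, $\kappa^N=1$, where
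$$
\phi_m(\tau)=c_0\tau+c_1\tau^{-1}+c_2\tau^{-3}+\ldots,\qquad c_0=\pi_m^{1/N},
$$
is an odd series with real coefficients. Put $p_r:=\nu_{(r,m)}\nu_{(r+1,m)}$, denote averages over $r\in\mbZ_N$ by a bar, and let $d_r:=p_r-\overline p$. We have $\tr J_m^2=2\sum p_r$ and $\tr J_m^4=\sum(2p_r^2+4p_rp_{r+1})$. Comparing constant terms in $\tau$, we get
$$
c_0c_1=\overline p,\qquad2Nc_0^3c_2=\sum_r\left(d_r^2+2d_rd_{r+1}\right).
$$
Note that $p_{-1-r}=p_r$ and $p_0<p_1<\ldots<p_M$. We need two consequences of these formulas.

First, the numbers $R_m:=c_1/c_0$ are pairwise distinct. Indeed, $R_m$ is the ratio of the arithmetic and the geometric mean of the $p_r$. Regard $u=m^2$ as a continuous variable and let $\ell_r:=\pd_u\log p_r$. Since $\pd_u\log\nu_{(r,m)}=1/((r^2+u)(r^2+u-1))$ for $|r|\le M$, we have $\ell_0>\ldots>\ell_M$. Chebyshev's sum inequality gives $\pd_u\log R_m=\overline{p\ell}/\overline p-\overline\ell<0$.

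Second, $c_2>0$. Indeed,
$$
\sum_r\left(d_r^2+2d_rd_{r+1}\right)=2d_0^2+d_M^2+\sum_{r=0}^{M-1}\left(2d_r^2+4d_rd_{r+1}\right),
$$
where $d_0<0<d_M$ and at most one product $d_rd_{r+1}$ on the right is negative. If this happens for $r<M-1$, the product is absorbed in $2(d_r+d_{r+1})^2$. If it happens for $r=M-1$, then $d_M=-2\sum_{r=0}^{M-1}d_r\ge4|d_{M-1}|$, so that $d_M^2+4d_{M-1}d_M\ge0$.

Suppose now that $\lambda_1+\lambda_2+\lambda_3=0$ for three frequencies, regarded as algebraic functions on $\cH$. They are integral over $\mbC[\cH]$. By Lemma~\ref{lemma:flat}, the relation can be specialized to a relation between meromorphic functions on a connected compact Riemann surface over the $t$-line, in such a way that $\lambda_1$ belongs to a row $\pm m_1$ with $m_1\ge2$. The frequencies of the first row are nonzero constants, while the series $\phi_m$ are unbounded and have no constant term. So all three frequencies belong to rows $\pm m_j$ with $m_j\ge2$. Their poles lie over $t=0,\infty$, and at each such point
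$$
-i\lambda_j=|s_{m_j}|\,\phi_{m_j}(\kappa_j\tau)=z_j\tau+R_{m_j}z_j^*\tau^{-1}+\ldots,\qquad|\kappa_j|=1,\quad z_j\ne0,
$$
where $z_j^*$ is the complex conjugate of $z_j$. Thus $\sum z_j=\sum R_{m_j}z_j=0$.

If the $m_j$ are not all equal, these two equations show that the ratios $z_j/z_1$ are real and are the same at all poles. Then $\lambda_j-(z_j/z_1)\lambda_1$ has no poles and has a zero, so it vanishes identically. Its coefficient of $\tau^{-1}$ gives $R_{m_j}=R_{m_1}$ for all $j$, which is a contradiction. If the $m_j$ are all equal, then $\sum\kappa_j=0$. So the three numbers $\kappa_j^3$ coincide, and the coefficient of $\tau^{-3}$ gives $c_2=0$, which is again a contradiction.
\end{proof}

\section{Adiabatic invariants and the main theorem}\label{section:main}

We use the following classical results. Let a complex reductive group act on a finite-dimensional vector space, equipped with a Hermitian norm that is invariant under a maximal compact subgroup. An orbit on which the norm has a critical point is closed \cite{KN79}, and the stabilizer of a point with a closed orbit is reductive \cite{Mat60}. Next, let $\cA:=\mbC[I_2,\ldots,I_N]$. By \cite{Kos63}, $\mbC[\fg]=\cA\otimes\cB$ for a graded subspace $\cB$, which restricts isomorphically onto the coordinate ring of every regular semisimple orbit. Moreover, the ring $\mbC[\fg]/(I_2,\ldots,I_N)$ is a normal domain.

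\begin{lemma}\label{lemma:closed}
Let $v$ be a vector in a representation of a connected complex semisimple group with a maximal torus $\mbT$. Suppose that the set of weights occurring in $v$ is invariant under negation, and that all these weights vanish on one regular element of the Lie algebra of $\mbT$. Then the orbit of $v$ is closed.
\end{lemma}
\begin{proof}
Choose the norm so that the weight spaces are orthogonal. By the symmetry of the weights, it attains its minimum on $\mbT v$, and we may assume that this happens at $v$. For a root vector $X$, no weight of $Xv$ vanishes on the given regular element, so $Xv$ is orthogonal to $v$. Hence $v$ is a critical point of the norm on the whole orbit.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $N\ge5$ be odd.
\begin{itemize}
\item[(i)] The algebra of polynomial first integrals of the sine-Euler equations \eqref{eq:euler} is $\mbC[I_2,\ldots,I_N,H]$, and the field of rational first integrals is $\mbC(I_2,\ldots,I_N,H)$.
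\item[(ii)] Let $F$ be a first integral that is real analytic on a connected neighborhood of $0$ in the space of traceless Hermitian matrices. Then its Taylor series is a formal power series in $I_2,\ldots,I_N,H$, and $dF\wedge dH\wedge dI_2\wedge\ldots\wedge dI_N=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a Hermitian $\psi_0\in\cH$ whose coordinates $x_\pm,y_\pm$ are algebraically independent over $\mbQ$. Its spectrum is simple. Let $\cO\subset\fg$ be its complex orbit. In Steps 1--4 we prove that every polynomial first integral on $\cO$ is a polynomial in $Q$. In Step 5 we deduce the theorem.

\medskip

{\it Step 1}. We describe the curve of equilibria and its turning points. All varieties considered in the previous sections are defined over $\overline\mbQ$, so the fiber of $(a,b,c)$ through $\psi_0$ is a smooth curve. Let $\Gamma\subset\cO$ be its connected component containing $\psi_0$. On $\Gamma$ we have the normal bundle $\cN:=\cT/T\Gamma$ of rank $2n+1$ and its symplectic subbundle $E:=(T\Gamma)^\Omega/T\Gamma$ of rank $2n$. The function $Q$ induces a quadratic form $h$ on $\cN$, which is the leading term of $Q|_\cO$ along $\Gamma$. The operator $L$ acts on $\cN$, is skew for $h$, and has the characteristic polynomial $P(\lambda^2)$ on $E$.

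Let $\Gamma^\circ\subset\Gamma$ be the set where $\Xi\ne0$, the frequencies are nonzero and distinct, and no three of them add up to zero. By Propositions~\ref{prop:turning} and~\ref{prop:resonance}, it contains $\psi_0$ and has a finite complement. Over $\Gamma^\circ$ we have an $h$-orthogonal decomposition $\cN=\ker L\oplus E$, with a projection $\pr\colon\cN\to E$. Let $\mbV=\mbV_1\oplus\ldots\oplus\mbV_n$ be a sum of symplectic planes with coordinates $\xi_j,\eta_j$. A \emph{frame} at $\psi\in\Gamma^\circ$ is a symplectic isomorphism $g\colon E_\psi\to\mbV$ under which $L$ acts on $\mbV_j$ as $\mathrm{diag}(\lambda_j,-\lambda_j)$. In a frame,
\begin{gather}\label{eq:h}
h=\tfrac12\mu\eps^2+\sum_{j=1}^n\lambda_j\xi_j\eta_j,
\end{gather}
where $\eps$ is a linear equation of $E$ in $\cN$, and $\mu\ne0$ by \eqref{eq:Xi}. We fix a frame at $\psi_0$, which numbers the frequencies.

We claim that for each $j$ there is a path in $\Gamma^\circ$, starting at $\psi_0$ and tending to a point $\psi_*\in\Gamma$, with the following properties: $\lambda_j\to0$ along the path, $z=0$ is a simple root of $P$ at $\psi_*$, the function $P(0)|_\Gamma$ has a simple zero at $\psi_*$, and $\det h$ has at most a simple zero there.

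Let $P_1$ be the irreducible factor of $P$ vanishing at $(\lambda_j^2,\psi_0)$, and take $\Sigma$ from Proposition~\ref{prop:turning}. The numbers $a,b,c$ attached to $\psi_0$ are algebraically independent. So the automorphisms of $\mbC$ over $\overline\mbQ(a,b,c)$ permute transitively the irreducible components of the corresponding fiber of $\{P_1=0\}\to\mbC^3$. This fiber meets $\{0\}\times\Sigma$, and hence so does its component through $(\lambda_j^2,\psi_0)$. Let $(0,\psi_*)$ be an intersection point. Then $\psi_*$ is a generic point of $\Sigma$ over $\overline\mbQ$, and $\Sigma$ is transverse to $\Gamma$ there. The claim follows from Proposition~\ref{prop:turning} and \eqref{eq:Xi}, since an irreducible curve remains connected when finitely many points are removed.

\medskip

{\it Step 2}. Let $F\ne0$ be a polynomial first integral on $\cO$. Taking real and imaginary parts, we may assume that it is real on Hermitian matrices. Let $d$ be its order of vanishing along $\Gamma$, and let $F_d$ be its leading term, which is a holomorphic section of $\mathrm{Sym}^d\cN^*$ on the whole of $\Gamma$. We prove that there are polynomials $\Phi_r$ on $\mbV$, homogeneous of degree $d-2r$, such that
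\begin{gather}\label{eq:adiabatic}
F_d=\sum_rh^r\cdot\left(\Phi_r\circ g\circ\pr\right)
\end{gather}
at $\psi_0$. Moreover, along any path in $\Gamma^\circ$ the same identity holds, with the same $\Phi_r$, for suitable frames $g$ in which the $\lambda_j$ are continued analytically.

For a given frame the polynomials $\Phi_r$ are unique, because $h,\xi,\eta$ are algebraically independent. So the statement is local on $\Gamma^\circ$. By the relative Darboux theorem, there are local canonical coordinates $(\theta,\eps,\xi,\eta)$ on $\cO$ in which $\Gamma$ is the $\theta$-axis and $Q=h+Q_3+\ldots$. Here we expand by the degree in $\eps,\xi,\eta$, and $h$ is given by \eqref{eq:h} with coefficients depending on $\theta$. The Poisson bracket is the sum of the bracket $\{\cdot,\cdot\}'$ in $\xi,\eta$, which lowers the degree by two, and the bracket $\{\cdot,\cdot\}''$ in $\theta,\eps$, which lowers it by one. The two lowest components of $\{Q,F\}=0$ are
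$$
\{h,F_d\}'=0,\qquad\{h,F_{d+1}\}'+\{Q_3,F_d\}'+\{h,F_d\}''=0.
$$

Call a monomial $\eps^p\xi^\alpha\eta^\beta$ \emph{resonant} if $\sum(\alpha_j-\beta_j)\lambda_j$ vanishes identically in $\theta$. The first equation says that $F_d$ contains only resonant monomials. By the definition of $\Gamma^\circ$, the resonant part of $Q_3$ is a combination of $\eps^3$ and the $\eps\xi_j\eta_j$. The resonant part of the second equation is therefore
$$
\Big(\mu\eps\,\pd_\theta-(\pd_\theta h)\,\pd_\eps+\eps\sum_jp_j(\theta)\left(\xi_j\pd_{\xi_j}-\eta_j\pd_{\eta_j}\right)\Big)F_d=0
$$
for certain holomorphic functions $p_j$. We remove the last sum by multiplying $\xi_j$ and $\eta_j$ by $\exp(\mp\int p_j\mu^{-1}d\theta)$, which is a change of frame.

Using \eqref{eq:h}, write $F_d=\Phi+\eps\Phi'$, where $\Phi$ and $\Phi'$ are polynomials in $h,\xi,\eta$ with coefficients depending on $\theta$. The derivation $\mu\eps\pd_\theta-(\pd_\theta h)\pd_\eps$ kills $h,\xi,\eta$ and changes the parity in $\eps$. So it kills $\Phi$ and $\eps\Phi'$ separately. This means that $\Phi$ and
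$$
(\eps\Phi')^2=2\mu^{-1}\Big(h-\sum\lambda_j(\theta)\xi_j\eta_j\Big)\Phi'^2,
$$
as polynomials in $h,\xi,\eta$, do not depend on $\theta$. By Step 1 the $\lambda_j$ are not constant. So the last polynomial has infinitely many distinct irreducible factors, and it is zero. This proves \eqref{eq:adiabatic}.

We record two properties of the tuple $\Phi=(\Phi_r)$. Its weights for the diagonal torus of $\Sp(\mbV)$ vanish on the regular element $L_0:=gL(\psi_0)g^{-1}$. They also form a set that is invariant under negation. Indeed, at $\psi_0$ Hermitian conjugation acts on $\cN$ and anticommutes with $L$. Since the frequencies are real, it exchanges the eigenlines of $\lambda_j$ and $-\lambda_j$, and both $F_d$ and $h$ are real with respect to it.

By Lemma~\ref{lemma:closed}, the $\Sp(\mbV)$-orbit of $\Phi$ is closed, so its stabilizer $\mathcal S$ is reductive. The Lie algebra $\fs$ of $\mathcal S$ contains $L_0$. The centralizer $\ft$ of $L_0$ in $\fs$ consists of the diagonal elements of $\fs$ and is a Cartan subalgebra. Let $\pm\varpi_j$ be the weights of $\ft$ on $\mbV_j$. These $2n$ weights are distinct, since they take distinct values on $L_0$.

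\medskip

{\it Step 3}. We prove that $2\varpi_j$ is a root of $\fs$ for every $j$. Continue \eqref{eq:adiabatic} along the path to $\psi_*$ constructed in Step 1. There are two cases.

{\it Suppose first that $h$ is nondegenerate at $\psi_*$.} We show that $\Phi$ does not depend on $\xi_j,\eta_j$. Then $\fs$ contains $\mathfrak{sl}(\mbV_j)$, as required. Near $\psi_*$ we have a holomorphic decomposition $\cN=\cN_0\oplus E'$, where $\cN_0$ is the spectral subspace of $L$ for the eigenvalues $0,\pm\lambda_j$ and $E'$ is that for the others. Accordingly $h=h_0+h'$, and $h_0$ is a nondegenerate ternary form. The frame restricts to a symplectic isomorphism $g'\colon E'\to\mbV':=\bigoplus_{l\ne j}\mbV_l$. Below, ``bounded'' refers to holomorphic trivializations near $\psi_*$, symplectic for $E'$, as $\psi\to\psi_*$ along the path.

Let $\Phi_{r,e}$ be the part of $\Phi_r$ of degree $e$ in $\xi_j,\eta_j$. It has degree $k=d-2r-e$ on $\mbV'$. We prove by induction on $k$ that $\Phi_{r,e}=0$ for $e>0$ and that $\Phi_{r,0}\circ g'$ is bounded. Take the part of \eqref{eq:adiabatic} of degree $k$ on $E'$. The terms containing $h'$ are bounded by the induction assumption, so
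$$
\sum_{2r+e=d-k}h_0^r\cdot\left(\Phi_{r,e}\circ g\circ\pr\right)
$$
is bounded. Choose the nonzero term with the largest $e$, if there is one, and divide the sum by the corresponding power $h_0^r$. The quotient is a bounded polynomial, because $h_0\ne0$ at $\psi_*$. If $e=0$, this completes the induction step. If $e>0$, we conclude that $\Phi_{r,e}\circ g\circ\pr$ is bounded on bounded subsets of the cone $h_0=0$.

Choose holomorphic linear coordinates on $\cN_0$ with $h_0=u_0u_2-u_1^2$, and parametrize the cone by $u=(\sigma_1^2,\sigma_1\sigma_2,\sigma_2^2)$. By \eqref{eq:h}, the form $h_0$ has the same expression in the coordinates
$$
\left(\sqrt{\lambda_j}\,\xi_j,\ \pm\sqrt{-\mu/2}\,\eps,\ \sqrt{\lambda_j}\,\eta_j\right).
$$
For a suitable sign the two systems differ by an element of $\mathrm{SO}_3$, which is induced by some $g''\in\SL_2$. Consider the nonzero polynomial $\Psi(\sigma,v):=\Phi_{r,e}(\sigma_1^2,\sigma_2^2,v)$ on $\mbC^2\oplus\mbV'$. We have shown that $\lambda_j^{-e/2}\,\Psi\circ(g''\times g')$ is bounded. Since $\lambda_j\to0$, the origin lies in the closure of the orbit of $\Psi$ under $\SL_2\times\Sp(\mbV')$. But this orbit is closed by Lemma~\ref{lemma:closed}, applied with the regular element obtained from $L_0$ by replacing $\lambda_j$ with $\lambda_j/2$. This contradiction completes the induction.

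{\it Suppose now that $\det h$ has a simple zero at $\psi_*$.} In a holomorphic splitting of $\cN$ near $\psi_*$, write $2h=\mu_0\eps^2+2\eps\,\ell^Tv+v^TBv$ with $v\in E$. The determinant of $B$ is a unit times $P(0)$, so it has a simple zero. Hence $\mu=\mu_0-\ell^TB^{-1}\ell$, which is the ratio of the two determinants, is holomorphic and nonzero at $\psi_*$. The matrix $B^{-1}$ has a simple pole with a residue proportional to $v_*v_*^T$, where $v_*$ spans the kernel of $B(\psi_*)$. As $\mu$ is holomorphic, $\ell^Tv_*=0$ at $\psi_*$. Thus $\pr(\eps,v)=v+\eps B^{-1}\ell$ is holomorphic at $\psi_*$.

It follows from \eqref{eq:h} and \eqref{eq:adiabatic} that the tuple $\Phi\circ g$ of polynomials on $E$ extends holomorphically to $\psi_*$. In a symplectic trivialization of $E$ its values lie in the orbit of $\Phi$. This includes its value at $\psi_*$, because the orbit is closed. The orbit map is a submersion, so we can change the trivialization holomorphically to make this tuple constant and equal to $\Phi$. Then $g\in\mathcal S$ and $L(\psi)\in\fs$.

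Along the path, the diagonal matrices $gL(\psi)g^{-1}\in\ft$ converge to an element $L_*$ with kernel $\mbV_j$. All $\mathcal S$-invariant polynomials on $\fs$ take equal values at $L(\psi_*)$ and $L_*$. So the semisimple part of $L(\psi_*)$ is $\mathcal S$-conjugate to $L_*$. Since $P(0)$ has a simple zero, the kernel of $L(\psi_*)$ on $E$ is only a line. Hence the centralizer of $L_*$ in $\fs$ contains a nilpotent element acting nontrivially on $\mbV_j$. This centralizer is spanned by $\ft$ and by root vectors, and $\ft$ acts diagonally. So one of the root vectors maps one weight line of $\mbV_j$ onto the other, and $2\varpi_j$ is a root.

\medskip

{\it Step 4}. We determine the integrals on $\cO$. Let $H_j\in\ft$ be the coroot of $2\varpi_j$. For $l\ne j$ the roots $2\varpi_j$ and $2\varpi_l$ are not proportional, and both Cartan integers $2\varpi_l(H_j)$ and $2\varpi_j(H_l)$ are even. Their product lies between $0$ and $3$, so both vanish. Thus the $\mathfrak{sl}_2$-subalgebra of the root $2\varpi_j$ acts by the standard representation on $\mbV_j$ and trivially on the other planes. Its invariant polynomials do not depend on $\xi_j,\eta_j$. Therefore all $\Phi_r$ are constants, $d$ is even, and $F_d=\kappa h^{d/2}$ with a real number $\kappa$.

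The real first integral $F-\kappa Q^{d/2}$ vanishes along $\Gamma$ to a higher order. Iterating, we see that $dF\wedge dQ$ vanishes to infinite order at $\psi_0$. So $F$ and $Q$ are algebraically dependent on $\cO$.

Filter $\mbC[\cO]\cong\cB$ by degree. The associated graded ring is the normal domain $\mbC[\fg]/(I_2,\ldots,I_N)$, and we denote leading forms by a bar. The element $\overline Q$ is not a square there, and in particular it is nonzero, since all the quadratic forms $Q-\kappa I_2$ have rank greater than one. Suppose that $F$ has degree $e>0$. Factoring the top weighted part of a relation between $F$ and $Q$, we obtain $\overline F^2=\kappa\overline Q^e$ with $\kappa\ne0$. By normality $e$ is even, and then $\overline F$ is a multiple of $\overline Q^{e/2}$. Induction on $e$ gives $F\in\mbC[Q]$.

\medskip

{\it Step 5}. The derivation $\mathcal X$ of $\mbC[\fg]$ defined by \eqref{eq:euler} is $\cA$-linear and maps $\cA\otimes\cB_{\le e}$ to $\cA\otimes\cB_{\le e+1}$. This is a map between free modules of finite rank. By Step 4, its specialization at $\cO$ has a kernel of dimension $\lfloor e/2\rfloor+1$. So its own kernel has rank at most $\lfloor e/2\rfloor+1$. That kernel contains the powers $Q^j$, $2j\le e$. Since $\overline Q^j\ne0$, these powers are part of an $\cA$-basis of $\cA\otimes\cB_{\le e}$. Hence they span the kernel, and the algebra of polynomial first integrals is $\cA[Q]=\cA[H]$.

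The vector field is homogeneous, so each homogeneous term of the Taylor series of an analytic first integral is itself a first integral. This proves (ii).

Finally, let $f_1/f_2$ be a nonconstant rational first integral, with $f_1,f_2$ coprime. Then $\mathcal Xf_1=\ell f_1$ and $\mathcal Xf_2=\ell f_2$ for a polynomial $\ell$. Comparing the highest and the lowest degrees, we see that $\ell$ is a linear form. The sum of the translates of a linear form on $\fg$ is zero. So for every $t\in\mbC$ the product of the translates of $f_1-tf_2$ is a nonzero polynomial first integral, and it lies in $\cA[H]$. Hence no level set of $f_1/f_2$ is mapped dominantly to $\mbC^N$ by $(I_2,\ldots,I_N,H)$. This means that $f_1/f_2$ is algebraic over $\cA[H]$. Its product with a suitable nonzero element of $\cA[H]$ is then integral over $\mbC[\fg]$, and so it is a polynomial. This polynomial is a first integral and therefore lies in $\cA[H]$, which proves (i).
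\end{proof}

\begin{corollary}
For odd $N\ge5$ and Lebesgue almost every traceless Hermitian initial condition, the trajectory of \eqref{eq:euler} is Zariski dense in the complex level set of $I_2,\ldots,I_N,H$ that contains it.
\end{corollary}
\begin{proof}
By a theorem of Bonnet \cite{Bon06}, for a polynomial vector field there is a dominant rational map such that, outside a countable union of proper subvarieties, the Zariski closures of the trajectories are the closures of its fibers. The components of this map are rational first integrals. By Theorem~\ref{theorem:main}, these closures therefore have codimension at most $N$. The field of rational first integrals is algebraically closed in $\mbC(\fg)$, so a general level set of $I_2,\ldots,I_N,H$ is irreducible of codimension $N$. Finally, a countable union of proper subvarieties meets the Hermitian matrices in a set of measure zero.
\end{proof}

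\begin{thebibliography}{DCK90}

\bibitem[AM03]{AM03} R. V. Abramov, A. J. Majda. {\it Statistically relevant conserved quantities for truncated quasigeostrophic flow}. Proceedings of the National Academy of Sciences USA 100 (2003), no.~7, 3841--3846.

\bibitem[Bon06]{Bon06} P. Bonnet. {\it Minimal invariant varieties and first integrals for algebraic foliations}. Bulletin of the Brazilian Mathematical Society 37 (2006), 1--17.

\bibitem[Cha65]{Cha65} W. G. Chambers. {\it Linear-network model for magnetic breakdown in two dimensions}. Physical Review 140 (1965), A135--A143.

\bibitem[DCK90]{DCK90} C. De Concini, V. G. Kac. {\it Representations of quantum groups at roots of $1$}. Progress in Mathematics 92, 471--506, Birkh\"auser, Boston, 1990.

\bibitem[DW92]{DW92} J. S. Dowker, A. Wolski. {\it A finite model of two-dimensional ideal hydrodynamics}. arXiv:hep-th/9206025.

\bibitem[FFZ89]{FFZ89} D. B. Fairlie, P. Fletcher, C. K. Zachos. {\it Trigonometric structure constants for new infinite-dimensional algebras}. Physics Letters B 218 (1989), 203--206.

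\bibitem[Gal02]{Gal02} I. Gallagher. {\it Mathematical analysis of a structure-preserving approximation of the bidimensional vorticity equation}. Numerische Mathematik 91 (2002), 223--236.

\bibitem[KN79]{KN79} G. Kempf, L. Ness. {\it The length of vectors in representation spaces}. Lecture Notes in Mathematics 732, 233--243, Springer, Berlin, 1979.

\bibitem[KMS23]{KMS23} B. Khesin, G. Misio\l ek, A. Shnirelman. {\it Geometric hydrodynamics in open problems}. Archive for Rational Mechanics and Analysis 247 (2023), article 15. arXiv:2205.01143.

\bibitem[Kos63]{Kos63} B. Kostant. {\it Lie group representations on polynomial rings}. American Journal of Mathematics 85 (1963), 327--404.

\bibitem[Koz96]{Koz96} V. V. Kozlov. {\it Symmetries, topology and resonances in Hamiltonian mechanics}. Springer, Berlin, 1996.

\bibitem[Kuc16]{Kuc16} P. Kuchment. {\it An overview of periodic elliptic operators}. Bulletin of the American Mathematical Society 53 (2016), 343--414.

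\bibitem[Mat60]{Mat60} Y. Matsushima. {\it Espaces homog\`enes de Stein des groupes de Lie complexes}. Nagoya Mathematical Journal 16 (1960), 205--218.

\bibitem[McL93]{McL93} R. I. McLachlan. {\it Explicit Lie--Poisson integration and the Euler equations}. Physical Review Letters 71 (1993), 3043--3046.

\bibitem[MV26]{MV26} K. Modin, M. Viviani. {\it Two-dimensional fluids via matrix hydrodynamics}. Archive for Rational Mechanics and Analysis 250 (2026), article 10.

\bibitem[MR01]{MR01} J. J. Morales-Ruiz, J.-P. Ramis. {\it Galoisian obstructions to integrability of Hamiltonian systems}. Methods and Applications of Analysis 8 (2001), 33--96.

\bibitem[Zei91]{Zei91} V. Zeitlin. {\it Finite-mode analogs of 2D ideal hydrodynamics: coadjoint orbits and local canonical structure}. Physica D 49 (1991), 353--362.

\bibitem[Zig82]{Zig82} S. L. Ziglin. {\it Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics.~I}. Functional Analysis and Its Applications 16 (1982), 181--189.

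\end{thebibliography}
\end{document}
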